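\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathsf B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\A}[1]{{\bf (#1)}}

\title[Kolmogorov equations with continuous potentials]{Degenerate Kolmogorov Equations and Chains of Oscillators with Merely Continuous Potentials}
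\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a chain of scalar oscillators, of any length, driven by a Brownian motion at one or both ends. The Schauder theory for degenerate Kolmogorov equations requires the pinning forces to be H\"older continuous, with exponents that are dictated by scaling and tend to $1$ along the chain. We prove that these thresholds disappear as soon as no oscillator starts at rest. The law of the chain extends continuously to all continuous pinning potentials, whose forces are only distributions. The resulting Markov process has densities and is strong Feller. For one oscillator, this constructs the Langevin dynamics in a Brownian potential, the kinetic counterpart of the Brox diffusion.

The proof is not perturbative. It combines a one-sided mollification in the energy variable, a count of turning points, and a hypoelliptic H\"older estimate that involves no derivative of the potentials.
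\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Statement of the problem}
Fix $N\ge1$ and write $z=(q,p)\in\R^N\times\R^N$. We study the process $Z_t=(q(t),p(t))$ formally given by
\begin{equation}\label{SDE}
dq_i=p_i\,dt,\qquad dp_i=\big(-U_i'(q_i)+G_i(q,p)\big)dt+\sigma_i\,dW_i,\qquad 1\le i\le N.
\end{equation}
The $W_i$ are independent real Brownian motions. The noise acts on the sites of $\B=\{1\}$ or $\B=\{1,N\}$: the constant $\sigma_i$ is positive for $i\in\B$ and zero otherwise. The field $G$ contains the coupling, which carries the noise along the chain, and a possible friction. The generator of \eqref{SDE} is the degenerate Kolmogorov operator
\[
\sum_{i=1}^N\Big(p_i\partial_{q_i}+\big(-U_i'(q_i)+G_i\big)\partial_{p_i}\Big)+\frac12\sum_{i\in\B}\sigma_i^2\partial_{p_i}^2 .
\]
We ask how rough the pinning potentials $U_i$ may be if \eqref{SDE} is to determine a process.

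\subsection{Preliminaries}
Chains of this kind are standard models of heat conduction, see \cite{EPR}. For $\B=\{1\}$, and with the variables ordered as $(x_1,\dots,x_{2N})=(p_1,q_1,\dots,p_N,q_N)$, system \eqref{SDE} is a chain of differential equations of the type studied in \cite{DM,CM,CHM}.

\medskip\noindent\textbf{Mathematical background.}
For general chains, Chaudru de Raynal and Menozzi \cite{CM} proved weak well-posedness when the $i$-th drift has H\"older exponent greater than $(2i-3)/(2j-1)$ in $x_j$, for $2\le i\le j$. They also gave Peano-type counterexamples below these thresholds. Above them, Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} obtained sharp Schauder estimates. For \eqref{SDE}, these results require
\begin{equation}\label{THR}
U_k'\in C^{\alpha}\quad\text{with}\quad \alpha>\frac{4k-5}{4k-1},\qquad k\ge2.
\end{equation}

In the kinetic case, which corresponds to $N=1$, distributional forces have been treated. Measured in the position variable, the regularities reached are $\alpha>-1/6$ in \cite{IPRT,MP}, $\alpha>-2/9$ for enhanced drifts in \cite{HZZZ}, and $\alpha>-1/3$ for drifts with bounded velocity divergence in \cite{CHZ}. Critical and supercritical drifts that are functions are considered in \cite{JKY,CR}. Semigroup methods cover potentials that are locally Lipschitz where they are finite \cite{CG}. None of these results includes a white noise force, whose regularity is just below $-1/2$. By contrast, the scale function defines the overdamped equation on the line for every continuous potential \cite{FRW}. A Brownian potential then gives the Brox diffusion \cite{Brox}.

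Without noise, Newton's equations have a unique almost everywhere flow for Sobolev or $BV$ forces \cite{DL,Amb} and for bounded $H^{3/4}$ forces \cite{CJ}. For one autonomous degree of freedom, Bouchut and Desvillettes \cite{BD} and Hauray \cite{Hau} used the conserved energy to treat continuous and square integrable forces.

\medskip\noindent\textbf{Mathematical outline.}
We show that continuity of the potentials suffices, for every $N$ and from every starting point with nonzero momenta. The forces may thus have any regularity $\alpha>-1$, wherever they act in the chain. To our knowledge this is new even for $N=1$. Unlike \cite{CM,CHM}, we rely on the Newtonian form of the equations and on the oscillators being scalar.

As in \cite{BD,Hau}, we use the energy as a coordinate, although here it is not conserved. The volume estimates of Section \ref{S4} are in the spirit of Aizenman \cite{Aiz}. The functional of Section \ref{S5} is a pointwise version, used with Bernstein's method, of those of H\'erau \cite{Her} and Villani \cite{Vil}.

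\subsection{Intrinsic scales and energy variables}
During a short time $t$, the noise displaces $q_k$ by about $t^{2k-1/2}$. A force of regularity $\alpha$ displaces a particle at rest by about $t^{2/(1-\alpha)}$. The noise dominates exactly under \eqref{THR}, and for $k=1$ exactly when $\alpha>-1/3$. Below these values the force is not a small perturbation of a Gaussian model.

We work instead with the energies $E_i=\frac12p_i^2+U_i(q_i)$. For smooth potentials, It\^o's formula gives
\begin{equation}\label{EB}
dq_i=p_i\,dt,\qquad dE_i=\big(p_iG_i(q,p)+\tfrac12\sigma_i^2\big)dt+\sigma_ip_i\,dW_i .
\end{equation}
These equations make sense for continuous potentials, but they do not say what happens when $p_i=0$. For $N=1$ and $U=G=0$, they hold both when $p$ is a Brownian motion and when it is a reflected one. Since an oscillator turns back again and again, the zeros of the momenta are the main difficulty.

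\subsection{Associated notions of solution}\label{DEFS}
We need two definitions, one for a noisy oscillator and one for noiseless oscillators.

\medskip\noindent\emph{The Kolmogorov equation of one oscillator.}
Let $U\in C(\R)$, $E=\frac12p^2+U(q)$ and $\Omega=\{(q,E):E>U(q)\}$. Let $\cT_U$ be the space of functions
\begin{equation}\label{TEST}
\phi(q,p)=\phi_0(q,E)+\sgn(p)\,\phi_1(q,E),\qquad \phi_0\in C_c^\infty(\R^2),\quad \phi_1\in C_c^\infty(\Omega).
\end{equation}
For such a function we set
\[
A_U\phi=p\,(\partial_q\phi_0)(q,E)+|p|\,(\partial_q\phi_1)(q,E).
\]
If $U$ is smooth, then $\cT_U\subset C_c^\infty(\R^2)$ and $A_U=p\partial_q-U'\partial_p$. In general $\cT_U$ is contained in $\cH=\{f\in L^2(\R^2):\partial_pf\in L^2(\R^2)\}$ and is dense in $L^2(\R^2)$. We denote by $(\cdot,\cdot)$ the scalar product of $L^2(dq\,dp)$. A \emph{weak solution} of
\begin{equation}\label{PDE}
\lambda f-p\,\partial_qf+U'(q)\,\partial_pf-\partial_p(a\,\partial_pf)=\varphi
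\end{equation}
is a function $f\in\cH$ such that
\begin{equation}\label{WEAK}
\lambda(f,\phi)+(f,A_U\phi)+(a\,\partial_pf,\partial_p\phi)=(\varphi,\phi)\qquad\text{for all }\phi\in\cT_U.
\end{equation}

\medskip\noindent\emph{Noiseless oscillators.}
Given continuous $U_1,\dots,U_m$ and forces $g_i(t,q)$, consider continuous paths $(q,p):[0,T]\to\R^{2m}$ such that
\begin{equation}\label{ODE}
\dot q_i=p_i,\qquad \frac d{dt}\Big(\frac12p_i^2+U_i(q_i)\Big)=g_i(t,q)\,p_i,\qquad 1\le i\le m.
\end{equation}
Such a path is a \emph{$\delta$-regular solution} if for each $i$ there is a partition $0=t_0<\dots<t_r=T$ with the following properties.
\begin{itemize}
\item[(R1)] $|p_i(0)|\ge\delta$, the function $p_i$ does not vanish on the intervals $(t_k,t_{k+1})$, and its signs on them alternate.
\item[(R2)] $|q_i(t_{k+1})-q_i(t_k)|\ge\delta$ for $0\le k\le r-2$.
\item[(R3)] $p_i(t)^2\ge\delta\min\big(|q_i(t)-q_i(t_k)|,|q_i(t)-q_i(t_{k+1})|\big)^{5/4}$ for $t\in[t_k,t_{k+1}]$.
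\end{itemize}
It is \emph{regular} if it is $\delta$-regular for some $\delta>0$. We call the intervals $[t_k,t_{k+1}]$ the \emph{swings} of the $i$-th oscillator.

\subsection{Assumptions and main results}
We fix $K>0$ and make the following assumptions on $G$.
\begin{itemize}
\item[\A{S}] \textbf{Structure.} $G$ is locally Lipschitz. For $i\notin\B$, $G_i$ depends only on $(q_{i-1},\dots,q_N)$.
\item[\A{H}] \textbf{Transmission of the noise.} For each $R>0$ there is $c_R>0$ such that, for $i\notin\B$ and all arguments in $[-R,R]$,
\[
|G_i(x,q_i,\dots,q_N)-G_i(x',q_i,\dots,q_N)|\ge c_R|x-x'|.
\]
\item[\A{G}] \textbf{Growth.} There is a nonnegative $\Phi\in C^1(\R^N)$ with $|G(z)+\nabla\Phi(q)|\le K(1+|z|)$.
\end{itemize}
They hold for a nearest neighbour interaction $\Phi(q)=\sum_iV(q_{i+1}-q_i)$, where $V\in C^2$, $V\ge0$ and $V''>0$, with a linear friction on the sites of $\B$. Set
\[
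\cU=\{U\in C(\R)^N:\ U_i(x)\ge-K(1+x^2)\text{ for all }i,x\},\qquad
\cO=\{z:\ p_i\ne0\text{ for all }i\}.
\]
The space $\cU$ carries the topology of locally uniform convergence, and its smooth elements are dense. For smooth $U\in\cU$, equation \eqref{SDE} has a unique global solution starting from $z$. We denote by $\P^U_z$ its law on $C(\R_+,\R^{2N})$.

\begin{THM}[Well-posedness for continuous potentials]\label{MAIN}
Assume \A{S}, \A{H} and \A{G}. The map $(U,z)\mapsto\P_z^U$ has a unique extension to $\cU\times\cO$ that is continuous for the weak convergence of laws. For every $U\in\cU$ the following hold.
\begin{itemize}
\item[(i)] For $z\in\cO$, $\P^U_z$ is the law of a weak solution of \eqref{EB} starting from $z$.
\item[(ii)] For $t>0$, the law of $Z_t$ under $\P_z^U$ has a density, and it is continuous in $z\in\cO$ for the total variation norm.
\item[(iii)] The family $(\P^U_z)_{z\in\cO}$ is Markov.
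\end{itemize}
\end{THM}

Well-posedness is thus understood in the sense that all smooth approximations in $\cU$ converge to the same law. Only the starting point has to lie in $\cO$. The process is defined for all times, through all its turning points.

\begin{REM}[The kinetic Brox diffusion]
Take $N=1$, $G=-p$, and let $U$ be a two-sided Brownian path, or a fractional Brownian path with any Hurst index. Almost surely $U\in\cU$ for some $K$. Theorem \ref{MAIN} then defines the Langevin dynamics $\ddot q=-U'(q)-\dot q+\sigma\dot W$, with no renormalization and no enhancement of $U$.
\end{REM}

The limit is identified through two uniqueness theorems, in which the notions of solution do not refer to any approximation.

\begin{THM}[The Kolmogorov equation]\label{THPDE}
Let $N=1$ and $U\in\cU$. Let $a:\R^2\to[\kappa^{-1},\kappa]$ be measurable, where $\kappa\ge1$. For all $\lambda>0$ and $\varphi\in L^2(\R^2)$, equation \eqref{PDE} has a unique weak solution $f=R^U_\lambda\varphi$. It satisfies
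\begin{equation}\label{ENERGY}
\lambda(f,f)+(a\,\partial_pf,\partial_pf)=(\varphi,f),
\end{equation}
and the map $U\mapsto R_\lambda^U\varphi$ is continuous from $\cU$ to $\cH$.
\end{THM}

\begin{THM}[Noiseless oscillators]\label{THODE}
Let $U_1,\dots,U_m$ be bounded and continuous, and let $g:[0,T]\times\R^m\to\R^m$ be bounded and Lipschitz. For every $y\in\R^{2m}$, system \eqref{ODE} has at most one regular solution starting from $y$. For almost every $y$ it has one, denoted by $\theta(y)$.

Let $U^n\to U$ and $g^n\to g$ uniformly, with $U^n$ smooth and $\sup_n{\rm Lip}(g^n)<\infty$. Let $\theta^n(y)$ be the classical solution of
\[
\dot q_i=p_i,\qquad\dot p_i=-(U_i^n)'(q_i)+g_i^n(t,q)
\]
starting from $y$. Then $\theta^n\to\theta$ locally in measure, as maps from $\R^{2m}$ to $C([0,T],\R^{2m})$.
\end{THM}

Finally, three of the restrictions in Theorem \ref{MAIN} cannot be removed.

\begin{PROP}\label{SHARP}
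The continuous extension may fail to exist in each of the following cases:
\begin{itemize}
\item[(a)] the noise is removed;
\item[(b)] $\cO$ is replaced by $\R^{2N}$;
\item[(c)] $U_1(q_1)+U_2(q_2)$ is replaced by a general function of $(q_1,q_2)$, even when $N=2$ and both sites are noisy.
\end{itemize}
\end{PROP}

\section{Guide to the proof}\label{S2}
Fix $T>0$ and smooth $U^n\in\cU$ converging to $U\in\cU$. We have to show that $\P^{U^n}_{z^n}$ converges on $C([0,T],\R^{2N})$ whenever $z^n\to z\in\cO$. In this section the constants are uniform in $n$ and in starting points that lie in a bounded set.

\subsection{Truncation and the reference system}
For the potentials $U^n$, the function
\[
\mathcal E=\Phi(q)+\sum_i\big(E_i+(K+1)(1+q_i^2)\big)
\]
is at least $\frac12(1+|z|^2)$. By \eqref{EB} and \A{G}, its drift is at most $C\mathcal E$. Hence there is no explosion, and $\sup_{t\le T}|Z_t|\ge R$ has probability at most $CR^{-2}$.

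Let $\chi\in C_c^\infty(\R,[0,1])$ equal $1$ on $[-1,1]$, and let $\pi_R$ project each coordinate onto $[-R,R]$. The \emph{truncated system} is obtained by replacing $U_i^n$ with $\chi(\cdot/R)U_i^n$ and $G$ with $G\circ\pi_R$. Its law $\P^{n,R}_z$ satisfies, on $[0,T]$,
\begin{equation}\label{TRUNC}
\|\P^{U^n}_z-\P_z^{n,R}\|_{TV}\le CR^{-2}.
\end{equation}

The \emph{reference system} is the truncated system in which $G_i\circ\pi_R$ is replaced by $0$ for $i\in\B$. We keep $R$ fixed, and write $\Q^n_z$ for its law and $Q^n_t$ for its transition kernel. In this system the noisy oscillators are autonomous and independent. The drift is Lipschitz and divergence free, so $Q_t^n$ preserves Lebesgue measure. By Girsanov's theorem, the density of $\P_z^{n,R}$ with respect to $\Q^n_z$ is
\begin{equation}\label{GIRS}
\exp\sum_{i\in\B}\Big(\int_0^T\gamma_i(Z_t)\,dW_i-\frac12\int_0^T\gamma_i(Z_t)^2dt\Big),\qquad\gamma_i=\sigma_i^{-1}G_i\circ\pi_R,
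\end{equation}
where the $\gamma_i$ are bounded and continuous. We set $\cO_R=\{z\in\cO:\max_i|q_i|<R\}$.

\subsection{Tightness}
\begin{lem}\label{TIGHT}
The laws $\Q_z^n$, for $n\ge1$ and $z$ in a bounded set, form a tight family.
\end{lem}
\begin{proof}
The truncated potentials are uniformly bounded and equicontinuous. In particular $p_i^2\le2E_i+C$. Equation \eqref{EB} for the reference system and Gronwall's lemma bound all moments of $E_i$. Kolmogorov's criterion then gives the tightness of $(q_i,E_i)$. Since $\frac12p_i^2$ is $E_i$ minus the potential evaluated at $q_i$, the processes $|p_i|$ are tight as well. A continuous function vanishes between two values of opposite signs, so the modulus of continuity of $p_i$ is at most twice that of $|p_i|$.
\end{proof}

\subsection{From almost every starting point to every starting point}
Theorem \ref{THPDE} gives the convergence in $L^2$ of the semigroup of each noisy oscillator. Given the paths of the noisy oscillators, the others solve a system of the form \eqref{ODE}, to which Theorem \ref{THODE} applies. Both statements concern almost every starting point, and neither uses \A{H}.

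Assumption \A{H} enters through the equicontinuity of $z\mapsto Q^n_t(z,\cdot)$ on $\cO_R$. To prove it, we differentiate the Kolmogorov equation only in the energies and along the motion of each oscillator. No derivative of a potential appears in the resulting commutators. Equicontinuity then turns convergence in measure into convergence at every point of $\cO_R$.

\subsection{Organization of the paper}
Theorems \ref{THPDE} and \ref{THODE} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} establishes the equicontinuity, and Section \ref{S6} completes the proof of Theorem \ref{MAIN}. Proposition \ref{SHARP} is proved in Appendix \ref{APP}.

\section{Energy controls for one noisy oscillator}\label{S3}

\subsection{Skew-symmetry of the transport operator}
The next lemma says that $A_U$ is skew-symmetric on its maximal domain in $\cH$.

\begin{lem}\label{SKEW}
Let $N=1$, $U\in\cU$, $f\in\cH$ and $\alpha,\beta\in L^2(\R^2)$. Assume that
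\begin{equation}\label{AF}
-(f,A_U\phi)=(\alpha,\phi)-(\beta,\partial_p\phi)\qquad\text{for all }\phi\in\cT_U.
\end{equation}
Then $(\alpha,f)=(\beta,\partial_pf)$.
\end{lem}

\begin{proof}
The subscripts $e$ and $o$ denote the even and odd parts in $p$. The idea is to approximate $f_o$ by odd test functions, by pushing it towards higher energies.

\emph{Step 1: change of variables.} Put $\varrho(q,E)=\sqrt{2|E-U(q)|}$ on $\R^2$. On $\Omega$ define
\[
u=f_o(q,\varrho),\qquad v=\varrho^{-1}\alpha_e(q,\varrho),\qquad w=\beta_o(q,\varrho),
\]
and extend these functions by zero. For almost every $q$, the function $f_o(q,\cdot)$ belongs to $H^1(\R)$ and vanishes at $0$. Hence $u(q,\cdot)$ is locally absolutely continuous on the whole line. Since $dE=p\,dp$,
\begin{equation}\label{NORM}
\begin{split}
\|(u,v,w)\|_*^2&:=2\iint\Big(\frac{u^2+w^2}{\varrho}+\varrho\big(|\partial_Eu|^2+v^2\big)\Big)dq\,dE\\
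&\phantom{:}=\|f_o\|_2^2+\|\beta_o\|_2^2+\|\partial_pf_o\|_2^2+\|\alpha_e\|_2^2<\infty .
\end{split}
\end{equation}
The weights $\varrho^{\pm1}$ are locally integrable, and therefore so are $u,v,w$. Taking $\phi=\phi_0(q,E)$ in \eqref{AF} gives
\begin{equation}\label{CONS}
\partial_qu=v+\partial_Ew\qquad\text{in }\mathcal D'(\R^2).
\end{equation}
This equation holds across the boundary of $\Omega$ and has constant coefficients.

\emph{Step 2: approximation.} We claim that $(u,v,w)$ is the limit for $\|\cdot\|_*$ of triples in $C_c^\infty(\Omega)^3$ that satisfy \eqref{CONS}.

First let $\chi_R=\chi(q/R)\chi(E/R^2)$ for $R\ge1$. The triple
\[
\big(\chi_Ru,\ \chi_Rv+u\,\partial_q\chi_R-w\,\partial_E\chi_R,\ \chi_Rw\big)
\]
satisfies \eqref{CONS}. On $\Omega\cap{\rm supp}\,\chi_R$, the lower bound on $U$ gives $\varrho\le CR$. Thus $\varrho|\nabla\chi_R|$ is bounded on $\Omega$ and tends to zero pointwise. By dominated convergence this triple tends to $(u,v,w)$. We may therefore assume that $u,v,w$ have bounded supports.

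Next convolve them, in the variable $E$ only, with $\eps^{-1}\rho(\cdot/\eps)$, where $\rho$ is a smooth probability density supported in $[1,2]$. This preserves \eqref{CONS} and commutes with $\partial_E$. As $\eps\to0$, the convolutions converge almost everywhere and are dominated by a multiple of the Hardy--Littlewood maximal function in $E$. The weights $|E|^{\pm1/2}$ belong to the Muckenhoupt class $A_2(\R)$, so the maximal operator is bounded on the corresponding weighted $L^2$ spaces \cite{Muck}. By translation, it is bounded on $L^2(\varrho(q,E)^{\pm1}dE)$ with a norm independent of $q$. Dominated convergence now gives convergence for $\|\cdot\|_*$.

The convolved functions are supported in a bounded part of $\{E\ge U(q)+\eps\}$. Since $U$ is continuous, this set lies in a compact subset of $\Omega$, near which $\varrho$ is bounded above and below. An ordinary mollification in $(q,E)$ completes the proof of the claim.

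\emph{Step 3: conclusion.} Let $(u_k,v_k,w_k)$ be the approximating triples. Define functions of $(q,p)$ by
\[
f_k=\sgn(p)\,u_k(q,E),\qquad\alpha_k=|p|\,v_k(q,E),\qquad\beta_k=\sgn(p)\,w_k(q,E).
\]
Then $f_k\in\cT_U$, and \eqref{CONS} reads $A_Uf_k=\alpha_k+\partial_p\beta_k$. By \eqref{NORM}, $f_k\to f_o$ in $\cH$, while $\alpha_k\to\alpha_e$ and $\beta_k\to\beta_o$ in $L^2$. Take $\phi=f_k$ in \eqref{AF} and let $k\to\infty$:
\[
-(f,\alpha_e)+(\partial_pf,\beta_o)=(\alpha,f_o)-(\beta,\partial_pf_o).
\]
By parity, the left-hand side equals $-(\alpha,f_e)+(\beta,\partial_pf_e)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{THPDE}}
For $\phi$ as in \eqref{TEST},
\[
(\phi,A_U\phi)=2\iint_\Omega\partial_q(\phi_0\phi_1)\,dq\,dE=0.
\]
The left-hand side of \eqref{WEAK} is therefore a bilinear form on $\cH\times\cT_U$ that is continuous in $f$, and that is bounded below by $c\|\phi\|_\cH^2$ when $f=\phi$. Under these two conditions, Lions' version of the Lax--Milgram lemma \cite[Ch.~III, Thm.~1.1]{Lions} provides a solution.

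Every weak solution satisfies \eqref{AF} with $\alpha=\lambda f-\varphi$ and $\beta=-a\partial_pf$. Lemma \ref{SKEW} gives \eqref{ENERGY}, and uniqueness follows by linearity.

Let $U^n\to U$ in $\cU$ and $f_n=R_\lambda^{U^n}\varphi$. By \eqref{ENERGY}, the sequence $(f_n)$ is bounded in $\cH$. Given $\phi\in\cT_U$, define $\phi^n$ by \eqref{TEST} with the same $\phi_0,\phi_1$ and with $U^n$ in place of $U$. For large $n$ we have $\phi^n\in\cT_{U^n}$. Moreover $\phi^n\to\phi$ in $\cH$ and $A_{U^n}\phi^n\to A_U\phi$ in $L^2$. Every weak limit point of $(f_n)$ thus solves \eqref{WEAK}, so $f_n\rightharpoonup R_\lambda^U\varphi$. The left-hand side of \eqref{ENERGY} is the square of an equivalent Hilbert norm on $\cH$, and it converges because the right-hand side does. Hence the convergence is strong. \qed

\begin{COR}\label{SEMI}
For $N=1$ and $t\ge0$, the operators $Q^n_t$ converge strongly in $L^2(\R^2)$.
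\end{COR}
\begin{proof}
Here $U^n$ and $U$ stand for the truncated potentials, and $a=\sigma_1^2/2$. Each $(Q^n_t)_{t\ge0}$ is a strongly continuous contraction semigroup on $L^2$. Let $\varphi\in C_c^\infty$. The drift has bounded derivatives of all orders, so $Q_t^n\varphi$ is a Schwartz function and
\[
\frac d{dt}\|Q^n_t\varphi\|_2^2=-2a\|\partial_pQ^n_t\varphi\|_2^2.
\]
Hence $\int_0^\infty e^{-t}Q^n_t\varphi\,dt$ belongs to $\cH$ and solves \eqref{WEAK} with $\lambda=1$. By density, the resolvent of $Q^n$ at $1$ is $R_1^{U^n}$, which converges strongly to $R_1^U$.

If $\varphi\in L^2$ is orthogonal to the range of $R_1^U$, then \eqref{ENERGY} gives $R_1^U\varphi=0$, and \eqref{WEAK} gives $\varphi=0$. So the range is dense. By the Trotter--Kato theorem \cite[Ch.~3, Thm.~4.4]{Pazy}, contraction semigroups converge strongly when their resolvents converge strongly to an operator with dense range.
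\end{proof}

\section{Control of the turning points}\label{S4}
We now prove Theorem \ref{THODE}. Fix a closed ball $\cK\subset\R^{2m}$ of initial data. All solutions of \eqref{ODE} starting from $\cK$, for $(U,g)$ or for any $(U^n,g^n)$, stay in a fixed ball $\cK'$. Their components $q_i$ and $E_i$ are uniformly Lipschitz. As in Lemma \ref{TIGHT}, these solutions are equicontinuous. In this section $C$ does not depend on $n$.

\subsection{Regular solutions}
\begin{lem}\label{UNIQ}
Two regular solutions with the same initial point coincide.
\end{lem}
\begin{proof}
Suppose that $(q,p)$ and $(\tilde q,\tilde p)$ agree on $[0,t_*]$, with $t_*<T$. For each $i$, the functions $p_i$ and $\tilde p_i$ have the same strict sign just after $t_*$. This is clear if $p_i(t_*)\ne0$. Otherwise $t_*>0$, and both change sign at $t_*$ by (R1).

For small $x\ge0$, let $\tau_i(x)$ and $\tilde\tau_i(x)$ be the times at which $q_i$ and $\tilde q_i$ have travelled the distance $x$ since $t_*$. Let $v_i(x)$ and $\tilde v_i(x)$ be their speeds at these times. By (R3), both speeds are at least $cx^{5/8}$. Also $\tau_i(x)=t_*+\int_0^xv_i^{-1}$, and likewise for $\tilde\tau_i$.

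Take $\eps>0$ small. Let $x_i\le C\eps$ be the larger of the distances travelled by $q_i$ and $\tilde q_i$ during $[t_*,t_*+\eps]$, and set
\[
\Theta_i=\sup_{[0,x_i]}|\tau_i-\tilde\tau_i|,\qquad\Lambda=\sup_{[t_*,t_*+\eps]}|q-\tilde q|.
\]
The speeds are bounded, so $\Lambda\le C\max_i\Theta_i$. For $x\le x_i$, at least one of the times $\tau_i(x),\tilde\tau_i(x)$ lies in $[t_*,t_*+\eps]$. Therefore
\[
\big|g_i\big(\tau_i,q(\tau_i)\big)-g_i\big(\tilde\tau_i,\tilde q(\tilde\tau_i)\big)\big|\le C(\Theta_i+\Lambda)\qquad\text{on }[0,x_i].
\]
We compare the two energies at the same position, where the potential cancels. This gives $|v_i^2-\tilde v_i^2|(x)\le Cx(\Theta_i+\Lambda)$, and then
\[
\Theta_i\le\int_0^{x_i}\frac{|v_i^2-\tilde v_i^2|}{v_i\tilde v_i(v_i+\tilde v_i)}\,dx\le C(\Theta_i+\Lambda)\int_0^{x_i}x^{-7/8}dx\le C\eps^{1/8}\max_j\Theta_j .
\]
For small $\eps$, all $\Theta_i$ vanish. The two solutions thus agree beyond $t_*$, which proves the lemma.
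\end{proof}

\begin{lem}\label{CLOSED}
Conditions {\rm(R1)--(R3)}, with a fixed $\delta$, are preserved under uniform convergence of paths satisfying $\dot q=p$.
\end{lem}
\begin{proof}
Fix $i$. By (R2) and the bound on the speeds, all swings but the last have a duration bounded below. Along a subsequence, $r$ is constant and the partitions converge. We discard the last swing if it shrinks to a point. Conditions (R2), (R3) and $|p_i(0)|\ge\delta$ pass to the limit.

Integrating $dt=|dq_i|/|p_i|$ and using (R3), we get $|t-s|\le C_\delta|q_i(t)-q_i(s)|^{3/8}$ within each swing. This inequality also passes to the limit. The limit $q_i$ is thus strictly monotone on each swing, with alternating directions. By (R3), the limit $p_i$ does not vanish inside a swing.
\end{proof}

\subsection{Two volume estimates}
Fix $n$ and $i$, and write $(q(t),p(t))=\theta^n_t(y)$. The flow $\theta^n$ preserves Lebesgue measure. Hence, for measurable $F\ge0$,
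\begin{equation}\label{LIOU}
\int_\cK\int_0^TF(t,\theta^n_t(y))\,dt\,dy\le\int_0^T\int_{\cK'}F(t,y)\,dy\,dt .
\end{equation}
In particular, with $|\cdot|$ denoting outer Lebesgue measure,
\begin{equation}\label{SMALLP}
\int_\cK\big|\{t\le T:|p_i(t)|\le\eps\}\big|\,dy\le C\eps .
\end{equation}

Let $\cS(\ell)$ be the set of $y\in\cK$ for which $\int_J|p_i|\,dt\le6\ell$ on some interval $J\subset[0,T]$ of duration $\ell^{1/4}$. For such $y$, we have $|p_i|\le12\ell^{3/4}$ on at least half of $J$. By \eqref{SMALLP},
\begin{equation}\label{SLOW}
|\cS(\ell)|\le C\ell^{1/2}.
\end{equation}

The second estimate concerns an oscillator that almost stops well inside the region it visits. Let $\cA(\ell,\tau)$ be the set of $y\in\cK$ for which there are a compact interval $J\subset[0,T]$ and a time $s_0\in J$ with
\begin{equation}\label{DEFA}
|J|\le\tau,\qquad|q_i(J)|\le24\ell,\qquad p_i(s_0)^2\le\tau\ell,\qquad[q_i(s_0)-\ell,\,q_i(s_0)+\ell]\subset q_i(J).
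\end{equation}

\begin{lem}\label{FLUX}
For all $\ell,\tau>0$, we have $|\cA(\ell,\tau)|\le C\tau$.
\end{lem}
\begin{proof}
Consider the height of the barrier that lies within distance $\ell$ to the right:
\[
b(t,q)=\max_{0\le x\le\ell}\big\{U_i^n(q_i+x)-U_i^n(q_i)-x\,g_i^n(t,q)\big\}.
\]
It does not depend on the momenta. Let $y\in\cA(\ell,\tau)$ and $\gamma(t)=g^n_i(t,q(t))$, so that $|\dot\gamma|\le C$. For $s,t\in J$, equation \eqref{ODE} and an integration by parts give
\begin{multline*}
U^n_i(q_i(s))-U^n_i(q_i(t))-\gamma(t)\big(q_i(s)-q_i(t)\big)\\
=\tfrac12p_i(t)^2-\tfrac12p_i(s)^2+\int_t^s\big(q_i(s)-q_i(u)\big)\dot\gamma(u)\,du .
\end{multline*}
The last integral is at most $C\tau\ell$ in absolute value.

Take any $t\in J$ with $q_i(t)\in[q_i(s_0)-\ell,q_i(s_0)]$. The interval $[q_i(t),q_i(t)+\ell]$ is contained in $q_i(J)$, so $b(t,q(t))\le\frac12p_i(t)^2+C\tau\ell$. It contains $q_i(s_0)$, so $b(t,q(t))\ge\frac12p_i(t)^2-C\tau\ell$. The oscillator travels a distance at least $\ell$ during such times $t$. Therefore
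\[
\ell\le\int_0^T|p_i(t)|\,\mathbf 1\big\{|\tfrac12p_i(t)^2-b(t,q(t))|\le C\tau\ell\big\}\,dt .
\]
By \eqref{LIOU}, and integrating first in $p_i$, the integral of the right-hand side over $\cK$ is at most $C\tau\ell$. Markov's inequality concludes.
\end{proof}

\subsection{Most trajectories are uniformly regular}
\begin{PROP}\label{MOST}
For every $\eps>0$ there is $\delta>0$ such that, for all $n$, the path $\theta^n(y)$ is $\delta$-regular for all $y\in\cK$ outside a set of measure at most $\eps$.
\end{PROP}
\begin{proof}
It suffices to treat one index $i$.

\emph{Step 1: condition {\rm(R1)}.} For fixed $n$, the function $\dot p_i$ is Lipschitz in time, uniformly in $y\in\cK$. If $p_i$ has a double zero, then $|p_i|\le\eta$ during a time at least $c_n\sqrt\eta$, for all small $\eta$. By \eqref{SMALLP}, this happens only for a null set of $y$. For the other $y$ the zeros of $p_i$ are simple, hence finite in number. They cut $[0,T]$ into swings $I_0,\dots,I_{r-1}$ with alternating signs. Write $d_k=|q_i(I_k)|$.

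Choose $\delta_0$ such that $|p_i(0)|\ge\delta_0$ outside a set of small measure. If $r\ge2$, the energy balance on $I_0$ gives $\frac12\delta_0^2\le\omega(d_0)+Cd_0$. Here $\omega$ is a common modulus of continuity of the $U^n_i$ on the bounded region visited. So $d_0\ge\ell_0$ for a number $\ell_0>0$ independent of $n$, which we take to be a small power of $2$.

We also discard the sets $\cS(\ell)$ and $\cA(\ell,\ell^{1/4})$ for all powers $\ell\le\ell_0$ of $2$. By \eqref{SLOW} and Lemma \ref{FLUX}, their total measure is at most $C\ell_0^{1/4}$. For the remaining $y$ and all such $\ell$, we have the following property:
\begin{equation}\label{KEY}
\text{if }\int_J|p_i|\le6\ell,\ \ s\in J\ \text{ and }\ [q_i(s)-\ell,q_i(s)+\ell]\subset q_i(J),\quad\text{then}\quad p_i(s)^2>\ell^{5/4}.
\end{equation}

\emph{Step 2: condition {\rm(R3)}.} Let $s$ be interior to $I_k$, and let $x$ be the distance from $q_i(s)$ to the ends of $q_i(I_k)$. Let $\ell$ be the largest power of $2$ not exceeding $\min(x,\ell_0)$. Apply \eqref{KEY} to the part of $I_k$ where $|q_i-q_i(s)|\le\ell$. Since $x$ is bounded, this gives $p_i(s)^2\ge c(\ell_0)x^{5/4}$.

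\emph{Step 3: swings do not shrink abruptly.} We claim that
\begin{equation}\label{HALF}
d_k\ge\min(\ell_0,d_{k-1}/2),\qquad1\le k\le r-2.
\end{equation}
Otherwise, choose a power $\ell$ of $2$ with $\ell\le d_k<2\ell$. Let $J$ consist of $I_k$ and of the final part of $I_{k-1}$ during which the distance $2d_k$ is travelled. Then $\int_J|p_i|=3d_k<6\ell$. At the end of $I_k$, the momentum vanishes and the position is the centre of $q_i(J)$, an interval of length $2d_k$. This contradicts \eqref{KEY}.

\emph{Step 4: condition {\rm(R2)}.} Let $L\ge1$ be an integer, and suppose that $d_{k_*}<16^{-L}\ell_0$ for some $k_*\le r-2$. By \eqref{HALF}, the lengths of the swings have then passed through every intermediate scale. We build one time interval for each scale.

Fix $1\le j\le L$ and put $\ell=16^{-j}\ell_0$. Let $k$ be the last index before $k_*$ with $d_k\ge8\ell$; it exists because $d_0\ge\ell_0$. Let $k''\le k_*$ be the first index after $k$ with $d_{k''}<4\ell$. By \eqref{HALF},
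\[
8\ell\le d_k<16\ell,\qquad2\ell\le d_l<8\ell\quad\text{for }k<l\le k''.
\]
Let $k'$ be the first index after $k$ such that $|q_i(I_k\cup\dots\cup I_{k'})|\ge d_{k'}+2\ell$. This inequality holds at $k''$, so $k'\le k''$. Put $J_j=I_k\cup\dots\cup I_{k'}$.

By minimality of $k'$, the range of $q_i$ on $I_k\cup\dots\cup I_{k'-1}$ has length less than $16\ell$. Hence $|q_i(J_j)|\le24\ell$. The interval $q_i(I_{k'})$ has length at least $2\ell$, and it leaves in $q_i(J_j)$ two gaps of total length at least $2\ell$. So one of its ends lies at distance at least $\ell$ from both ends of $q_i(J_j)$. The momentum vanishes there. By \eqref{DEFA}, $y\in\cA(\ell,\tau)$ for every $\tau\ge|J_j|$.

The swings that make up $J_j$ have lengths in $[2\ell,16\ell)$. Hence $J_1,\dots,J_L$ have disjoint interiors, and at least $L/2$ of them have duration at most $2T/L$. Thus $y$ belongs to at least $L/2$ of the $L$ sets $\cA(16^{-j}\ell_0,2T/L)$. By Lemma \ref{FLUX}, each of these sets has measure at most $C/L$. The set of such $y$ therefore has measure at most $2C/L$.

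We conclude by choosing $\delta_0$ small, then $\ell_0$ small, and finally $L$ large.
\end{proof}

\subsection{Proof of Theorem \ref{THODE}}
Uniqueness is Lemma \ref{UNIQ}. Take $\eps$ and $\delta$ as in Proposition \ref{MOST}, and let $\cK_n$ be the closed set of $y\in\cK$ for which $\theta^n(y)$ is $\delta$-regular. The complement of $\limsup_n\cK_n$ in $\cK$ has measure at most $\eps$.

Equation \eqref{ODE} passes to uniform limits. By equicontinuity and Lemma \ref{CLOSED}, a $\delta$-regular solution starts from every $y\in\limsup_n\cK_n$. As $\eps$ and $\cK$ are arbitrary, $\theta$ is defined almost everywhere.

By compactness and Lemmas \ref{UNIQ} and \ref{CLOSED}, the set of $y$ for which $\theta(y)$ exists and is $\delta$-regular is closed, and $\theta$ is continuous on it. In particular $\theta$ is measurable. For the same reason, $\mathbf 1_{\cK_n}(y)\|\theta^n(y)-\theta(y)\|_\infty\to0$ wherever $\theta(y)$ is defined. Since $|\cK\setminus\cK_n|\le\eps$, convergence in measure follows. \qed

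\section{H\"older controls independent of the potentials}\label{S5}

\subsection{An interior estimate}
Let $M\ge1$ and $\nu>0$. Let $U_1,\dots,U_M$ be smooth. Let $g_2,\dots,g_M$ be smooth functions of $(t,q)\in\R\times\R^M$, with $g_i$ independent of $q_1,\dots,q_{i-2}$. Consider the equation
\begin{equation}\label{KOL}
\partial_tf+\sum_{i=1}^M\big(p_i\partial_{q_i}f-U_i'(q_i)\partial_{p_i}f\big)+\sum_{i=2}^Mg_i\,\partial_{p_i}f+\nu\,\partial_{p_1}^2f=0.
\end{equation}
We fix the signs of the momenta and use $(t,q,E)$ as coordinates, so that $p_i=\pm\sqrt{2(E_i-U_i(q_i))}$. In these coordinates, $\cC_r$ denotes the open cube of half-side $r$ around a fixed point.

\begin{PROP}\label{HOLDER}
Assume that, on $\cC_{3r}$ and for all relevant $i$,
\[
\kappa^{-1}\le E_i-U_i(q_i)\le\kappa,\qquad|g_i|+|\nabla_{t,q}\,g_i|\le\kappa,\qquad|\partial_{q_{i-1}}g_i|\ge\kappa^{-1}.
\]
There is $C=C(M,\nu,\kappa,r)$ such that every smooth solution of \eqref{KOL} in $\cC_{3r}$ with $|f|\le1$ satisfies
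\[
|f(\xi)-f(\xi')|\le C|\xi-\xi'|^{1/2}\qquad\text{for all }\xi,\xi'\in\cC_r.
\]
\end{PROP}

\begin{proof}
Changing $(q,p)$ into $(-q,-p)$ if necessary, we assume $p_1>0$. All derivatives are now taken in the coordinates $(t,q,E)$, so that $\partial_{E_i}p_i=1/p_i$. Set
\[
X_i=p_i(\partial_{q_i}+g_i\partial_{E_i})\quad(i\ge2),\qquad D=\partial_t+\sum_{i=2}^MX_i .
\]
After division by $p_1$, equation \eqref{KOL} becomes $\cL f=0$, where
\[
\cL=\partial_{q_1}+\nu\,\partial_{E_1}(p_1\partial_{E_1})+p_1^{-1}D .
\]
Thus $q_1$ plays the role of time. The coefficients of $\cL$ are bounded by $C$.

\emph{Step 1: commutators.} Let $Y_1=\partial_{E_1}$ and $Y_2=D$. For $2\le i\le M$, let $Y_{2i-1}=\partial_{E_i}$ and $Y_{2i}=X_i$. Since $p_i$ depends only on $(q_i,E_i)$, we find, for $i\ge2$,
\begin{align*}
[Y_1,\cL]&=\nu p_1^{-1}Y_1^2-\nu p_1^{-3}Y_1-p_1^{-3}D,\\
[D,\cL]&=-p_2\,(\partial_{q_1}g_2)\,\partial_{E_2}\qquad(\text{and }0\text{ if }M=1),\\
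[\partial_{E_i},\cL]&=p_1^{-1}p_i^{-2}X_i,\\
[X_i,\cL]&=\frac{p_i}{p_1}\Big(\sum_{j\ge2,\,j\ne i}p_j(\partial_{q_i}g_j)\,\partial_{E_j}-\Big(\partial_tg_i+\sum_{j\ge1,\,j\ne i}p_j\,\partial_{q_j}g_i\Big)\partial_{E_i}\Big).
\end{align*}
No derivative of a potential appears. Put $w_k=Y_kf$ and $w_k'=Y_1w_k$, with $w_{2M+1}=0$. We have $\cL w_k=-[Y_k,\cL]f$, and $\partial_{q_i}g_j=0$ for $j>i+1$. Hence
\begin{equation}\label{SYS}
\cL w_k=c_kw_{k+1}+\sum_{l\le k}c_{kl}w_l-\mathbf 1_{k=1}\,\nu p_1^{-1}w_1',\qquad1\le k\le2M,
\end{equation}
with coefficients bounded by $C$. For $k<2M$, the coefficient $c_k$ has a constant sign $s_k$, and $|c_k|\ge1/C$.

\emph{Step 2: a subsolution.} Define the integers
\[
\beta_k=4k(4M+1-k),\qquad\Delta_k=\beta_k-\beta_{k-1}=8(2M+1-k),\qquad\alpha_k=\tfrac12(\beta_{k-1}+\beta_k)+1.
\]
They satisfy $\beta_0=0$ and $\alpha_k+\alpha_{k+1}=2\beta_k-2$. Let $\eta\in C_c^\infty(\cC_{3r},[0,1])$ equal $1$ on $\cC_{2r}$, and put $h=\eps\eta$ with $0<\eps\le\frac12$. Consider
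\[
\Psi=f^2+\sum_{k=1}^{2M}h^{\alpha_k}w_k^2+\sum_{k=1}^{2M-1}s_kh^{\beta_k}w_kw_{k+1},
\qquad
S=\sum_{k=1}^{2M}\big(h^{\beta_{k-1}}w_k^2+h^{\alpha_k}(w_k')^2\big).
\]
We expand $\cL\Psi$ using \eqref{SYS} and the rule $\cL(uv)=u\cL v+v\cL u+2\nu p_1Y_1u\,Y_1v$. The expansion contains the terms
\[
2\nu p_1\Big(w_1^2+\sum_{k=1}^{2M}h^{\alpha_k}(w_k')^2\Big)+\sum_{k=1}^{2M-1}|c_k|h^{\beta_k}w_{k+1}^2\ \ge\ S/C .
\]
For each exponent $e\ge2$ that occurs, $|Y_1h^e|\le Ch^{e-1}$ and $|\cL h^e|\le Ch^{e-2}$. Hence every other term is at most $C$ times one of the expressions in the table below. The first three come from $h^{\alpha_k}w_k^2$, and the other five from $h^{\beta_k}w_kw_{k+1}$. We have $h^{\beta_{l-1}/2}|w_l|\le\sqrt S$ and $h^{\alpha_l/2}|w_l'|\le\sqrt S$, and $\beta_l$ increases with $l$. So each expression is at most $h^\mu S$, with $\mu$ as indicated.
\[
\begin{array}{l|c}
\text{expression}&\mu\\ \hline
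h^{\alpha_k-2}w_k^2&\Delta_k/2-1\\
h^{\alpha_k-1}|w_kw_k'|&\Delta_k/4-1/2\\
h^{\alpha_k}|w_kw_l|,\quad l\le k+1&1\\ \hline
h^{\beta_k-2}|w_lw_{k+1}|,\quad l\le k&\Delta_k/2-2\\
h^{\beta_k}|w_kw_l|,\quad l\le k+2&4\\
h^{\beta_k}|w_k'w_{k+1}'|&1\\
h^{\beta_k-1}|w_kw_{k+1}'|&\Delta_k/4+1/2\\
h^{\beta_k-1}|w_k'w_{k+1}|&\Delta_k/4-3/2
\end{array}
\]
Here $\Delta_k\ge8$ in the first three lines and $\Delta_k\ge16$ in the others, so $\mu\ge1$ throughout. Thus $\cL\Psi\ge(C^{-1}-C\eps)S$. We fix $\eps$ so small that $\cL\Psi\ge0$.

For $\delta>0$ we have $\cL(\Psi+\delta q_1)>0$, so $\Psi+\delta q_1$ has no interior local maximum. Outside the support of $\eta$, $\Psi=f^2\le1$. Letting $\delta\to0$ gives $\Psi\le1$ everywhere. On the other hand,
\[
h^{\beta_k}|w_kw_{k+1}|\le\frac h2\big(h^{\alpha_k}w_k^2+h^{\alpha_{k+1}}w_{k+1}^2\big),
\]
so $\Psi\ge\frac12\sum_kh^{\alpha_k}w_k^2$. It follows that $|w_k|\le C$ on $\cC_{2r}$.

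Let $\zeta$ denote the coordinates other than $q_1$. We have $\partial_t=D-\sum_iX_i$, and $\partial_{q_i}=p_i^{-1}X_i-g_i\partial_{E_i}$ for $i\ge2$. Hence $|\nabla_\zeta f|\le C$ on $\cC_{2r}$.

\emph{Step 3: the variable $q_1$.} Let $(x,\zeta_0)$ and $(x',\zeta_0)$ belong to $\cC_r$, with $x<x'$, and put $\rho=\sqrt{x'-x}$. On the cylinder $\{x\le q_1\le x',\ |\zeta-\zeta_0|\le r\}$, consider
\[
\psi=C_1\Big(\rho+\frac{|\zeta-\zeta_0|^2}\rho\Big)+C_2\,\frac{x'-q_1}\rho\ \ge\ 2C_1|\zeta-\zeta_0|.
\]
Choose $C_1$ so that $\psi\ge|f-f(x',\zeta_0)|$ on the face $q_1=x'$ and on the lateral boundary. This is possible by Step 2 and the bound $|f|\le1$. Then choose $C_2$ so that $\cL\psi<0$. Neither constant depends on $\rho$. The maximum principle gives $|f-f(x',\zeta_0)|\le\psi$ in the cylinder. At $(x,\zeta_0)$ this reads $|f(x,\zeta_0)-f(x',\zeta_0)|\le(C_1+C_2)\sqrt{x'-x}$.
\end{proof}

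\subsection{Equicontinuity of the transition kernels}
\begin{COR}\label{EQUI}
For all $t>0$ and $z^0\in\cO_R$,
\[
\lim_{z\to z^0}\ \sup_n\|Q^n_t(z,\cdot)-Q_t^n(z^0,\cdot)\|_{TV}=0.
\]
\end{COR}
\begin{proof}
Suppose first that $\B=\{1\}$, and let $\varphi\in C_c^\infty$ with $|\varphi|\le1$. Mollify the forces $G_i\circ\pi_R$ for $i\ge2$. This preserves their structure and their Lipschitz bounds. Near $z^0$ it also preserves \A{H}, because the difference quotients in \A{H} have a constant sign by continuity. For the mollified system, the function $(s,z)\mapsto\E[\varphi(Z_t)\mid Z_s=z]$ is a smooth solution of \eqref{KOL} for $s<t$.

Centre the cubes at the point that represents $(0,z^0)$ in the energy coordinates of the $n$-th system. The potentials are equicontinuous and the momenta of $z^0$ are nonzero. So Proposition \ref{HOLDER} applies with $r$ and $\kappa$ independent of $n$, and the changes of coordinates are equicontinuous. For fixed $n$, we remove the mollification by Gronwall's lemma. Taking the supremum over $\varphi$ gives the result. The same argument applies to bounded forces that also depend on time in a Lipschitz way.

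Now let $\B=\{1,N\}$ with $N\ge2$. Write $z=(y,\zeta)$, where $\zeta=(q_N,p_N)$. The last oscillator is autonomous and independent of $W_1$. Given its path, the other oscillators form a chain with one noisy site. Its forces are Lipschitz in time with constant $C\sup_{[0,t]}|p_N|$, and we extend them by constants outside $[0,t]$. By Lemma \ref{TIGHT}, this supremum is bounded in probability. Hence $y\mapsto Q^n_{t/2}((y,\zeta),\cdot)$ is continuous at $y^0$ in total variation, uniformly in $n$ and in bounded $\zeta$. By the semigroup property, the same holds uniformly for all later times.

Let $\eps>0$. By Lemma \ref{TIGHT} again, there are $\tau\in(0,t/2)$ and a neighbourhood of $z^0$ on which
\[
\big|Q^n_t\varphi(z)-\E^{\Q^n_z}\big[Q^n_{t-\tau}\varphi(y^0,\zeta_\tau)\big]\big|\le\eps\qquad\text{for all }n\text{ and all }|\varphi|\le1.
\]
The expectation is the semigroup of the last oscillator at time $\tau$, applied to a function bounded by $1$. By the case $N=1$, it is continuous at $\zeta^0$, uniformly in $n$ and $\varphi$.
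\end{proof}

\section{Conclusion: final proof of Theorem \ref{MAIN}}\label{S6}

\subsection{Convergence of the reference system}
Fix $0<t_1<\dots<t_k\le T$ and $\varphi_1,\dots,\varphi_k\in C_c(\R^{2N})$, and let
\[
u_n(z)=\E^{\Q^n_z}\Big[\prod_{j=1}^k\varphi_j(Z_{t_j})\Big]=Q^n_{t_1}\big(\varphi_1\,Q^n_{t_2-t_1}(\varphi_2\cdots)\big)(z).
\]
By Corollary \ref{EQUI}, the $u_n$ are equicontinuous on $\cO_R$. Suppose that they converge in $L^1_{\rm loc}(\cO_R)$, and let $z^n\to z\in\cO_R$. Comparing $u_n(z^n)$ with the average of $u_n$ over a small ball around $z$, we see that $u_n(z^n)$ converges. By Lemma \ref{TIGHT}, $\Q^n_{z^n}$ then converges to a law $\Q_z$ that does not depend on $(z^n)$. It remains to check the convergence in $L^1_{\rm loc}$.

For $N=1$ it follows from Corollary \ref{SEMI}. For general $N$, write $z=(z_\B,y)$, where $y$ collects the noiseless sites. Fix $z_\B$ with nonzero momenta and with positions in $(-R,R)$. By the case $N=1$, the noisy oscillators converge in law. By Skorokhod's representation theorem, we may assume that their paths $(q^n_\B,p^n_\B)$ converge uniformly, almost surely.

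For each such realization, the forces on the noiseless sites are
\[
g_i^n(t,\cdot)=G_i\circ\pi_R\,(q^n_\B(t),\cdot),\qquad i\notin\B.
\]
They converge uniformly. Their Lipschitz constants are bounded, because $\dot q^n_\B=p^n_\B$. By Theorem \ref{THODE}, $\prod_j\varphi_j(Z_{t_j})$ converges in $L^1_{\rm loc}(dy)$, almost surely. Dominated convergence, first in the expectation and then in $z_\B$, shows that $(u_n)$ is a Cauchy sequence in $L^1_{\rm loc}(\cO_R)$.

Let $Q_t(z,\cdot)$ be the law of $Z_t$ under $\Q_z$, for $t>0$. The total variation distance is lower semicontinuous under weak convergence. By Corollary \ref{EQUI}, the map $z\mapsto Q_t(z,\cdot)$ is therefore continuous on $\cO_R$ in total variation. Since $Q_t^n$ preserves Lebesgue measure, Fatou's lemma shows that $\int_{\cO_R}Q_t(z,\cdot)\,dz$ is at most Lebesgue measure. A null set thus has zero $Q_t(z,\cdot)$-measure for almost every $z\in\cO_R$, and by continuity for every $z\in\cO_R$. Hence $Q_t(z,\cdot)$ has a density.

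\subsection{Restoring the drift and removing the truncation}
For the reference systems starting from $z^n$, the joint laws of $(Z,(W_i)_{i\in\B})$ are tight. Stochastic integrals of continuous adapted processes against Brownian motions are stable under joint convergence in law \cite[Thm.~2.2]{KP}. In every limit, $Z$ therefore has law $\Q_z$, and
\[
dE_i=\tfrac12\sigma_i^2dt+\sigma_ip_i\,dW_i,\qquad i\in\B,
\]
where $E_i$ is computed with the truncated potential. Since $Q_t(z,\cdot)$ has a density, almost surely $p_i(t)\ne0$ for almost every $t$. Thus $W_i=\int(\sigma_ip_i)^{-1}d(E_i-\frac12\sigma_i^2t)$ is a functional of $Z$, and the joint limit is unique.

By the same stability result, the densities \eqref{GIRS} converge in law jointly with $Z$. They are bounded in $L^2$. Hence $\P^{n,R}_{z^n}$ converges to a law $\P^R_z$ that is absolutely continuous with respect to $\Q_z$.

This holds for all large $R$. By \eqref{TRUNC}, the sequence $\P^{U^n}_{z^n}$ is Cauchy for the bounded Lipschitz metric. It therefore converges to a law $\P^U_z$, and
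\begin{equation}\label{TRUNC2}
\|\P^U_z-\P^R_z\|_{TV}\le CR^{-2}.
\end{equation}
The horizon $T$ is arbitrary. Interlacing two sequences shows that the limit does not depend on $(U^n,z^n)$. A map between metric spaces that is defined on a dense subset, and has a limit along every convergent sequence, has a unique continuous extension. This proves the first assertion of the theorem.

\subsection{Properties of the limit}
Assertion (i) follows by passing to the limit in \eqref{EB}, again with \cite{KP}. The existence of densities follows from \eqref{TRUNC2} and from $\P_z^R\ll\Q_z$.

Let $P^n_t$ be the kernel of \eqref{SDE} with potentials $U^n$. Let $0<\tau<t$ and $|\varphi|\le1$. By \eqref{TRUNC}, and by \eqref{GIRS} on $[0,\tau]$,
\[
\big|P^n_t\varphi-Q^n_\tau P^n_{t-\tau}\varphi\big|\le CR^{-2}+C_R\sqrt\tau
\]
on bounded sets. Take $R$ large and then $\tau$ small. Corollary \ref{EQUI} shows that the maps $z\mapsto P_t^n(z,\cdot)$ are equicontinuous on $\cO$ in total variation. Lower semicontinuity gives (ii).

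Finally, let $\varphi$ be bounded and continuous, and let $F$ be a bounded continuous functional of the path up to time $s$. Under $\P^{U^n}_z$,
\[
\E[F\,\varphi(Z_{s+t})]=\E[F\,P_t^n\varphi(Z_s)].
\]
By the first assertion, $P^n_t\varphi$ converges locally uniformly on $\cO$ to $z\mapsto\E^{\P^U_z}[\varphi(Z_t)]$. By (ii), $Z_s\in\cO$ almost surely under $\P_z^U$. The identity therefore passes to the limit, which proves (iii). \qed

\appendix
\section{Proof of Proposition \ref{SHARP}}\label{APP}
In the three examples $G=0$ and $K$ is large enough.

\subsection{Without noise}
Take $N=1$, $U(x)=x$ and $z=(0,\sqrt2)$. The trajectory turns back at $x=1$. Let $\psi\in C_c^\infty(\R,[0,1])$ take the value $1$ exactly at $0$, and set
\[
U^n(x)=x-(x-1)\,\psi(n(x-1)).
\]
Then $U^n\to U$ uniformly, $U^n<1$ on $(-\infty,1)$, and $(1,0)$ is an equilibrium of energy $1$. For every $n$, the trajectory starting from $z$ never turns back. This proves (a).

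\subsection{Starting at rest}
This is a Peano-type example, as in \cite{CM}. Take $N=1$, $\sigma_1=1$, $U(x)=-|x|^{1/2}$ and $z_\eps=(\eps^7,\eps^2)$. Choose $t_0$ so small that $2\sqrt3\,t_0^{1/10}<1$ and that the event $\{|W_t|\le t^{2/5}\text{ for all }t\le t_0\}$ has probability at least $3/4$. We work on this event, with a smooth approximation that equals $U$ on $[\eps^7/2,\infty)$. As long as $p>0$,
\[
p(t)=\eps^2+I(t)+W_t,\qquad I(t)=\int_0^t\frac{ds}{2\sqrt{q(s)}} .
\]
Suppose that $p$ first vanishes at a time $t\le t_0$. Then $\eps^2+I(t)\le t^{2/5}$. On $[0,t]$ it follows that $p\le2t^{2/5}$ and $q\le3t^{7/5}$. Hence $I(t)\ge t^{3/10}/(2\sqrt3)>t^{2/5}$, a contradiction.

So $q$ increases on $[0,t_0]$, and $Z_{t_0}$ lies in the closed set
\[
\Gamma=\big\{(q,p):\ q>0,\ p\ge t_0/(2\sqrt q)-t_0^{2/5}\big\}.
\]
Passing to the limit gives $\P^U_{z_\eps}(Z_{t_0}\in\Gamma)\ge3/4$. By symmetry, $\P^U_{-z_\eps}(Z_{t_0}\in-\Gamma)\ge3/4$. Since $\Gamma$ and $-\Gamma$ are closed and disjoint, these two families cannot have the same limit as $\eps\to0$. This proves (b).

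\subsection{Potentials of two variables}
Take $N=2$, $\B=\{1,2\}$ and $z=(0,p^0)\in\cO$ with $|p^0|=1$. Let $c\in\R^2$ be a unit vector orthogonal to $p^0$. Let $\psi\in C_c^\infty((-1,1))$ satisfy $\psi'(0)=1$, and for $0<\eps<1$ set
\[
V_\eps(q)=\eps\,\psi\Big(\frac{|q-c|-1}\eps\Big).
\]
Without noise, the motion in $V_\eps$ starting from $z$ is uniform on the unit circle centred at $c$. Its momentum at time $\pi$ is $-p^0$.

Now consider the noisy motion in the potential $V_\eps(\cdot/\delta)$. The process $(q(\delta t)/\delta,p(\delta t))$ moves in $V_\eps$, with its noise multiplied by $\sqrt\delta$. We can therefore choose $\delta=\delta(\eps)\le\eps$ such that $|p(\pi\delta)+p^0|\le1$ with probability at least $1/2$. The potentials $V_\eps(\cdot/\delta)$ are smooth and tend to zero uniformly, but the corresponding laws are not tight. This proves (c). \qed

\end{document}
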